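\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{criterion}[thm]{Criterion}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Rad}{\operatorname{Rad}}
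\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Charmenability of Arithmetic Groups via Shearing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bader and Vigdorovich determined which arithmetic groups are charmenable, by way of a stiffness theorem for the characters of the amenable radical. We give a simpler proof. Stiffness is derived from one elementary shearing argument for $\SL_2(\R)$, which applies in the same way to every step of a solvable series. We use no measure classification theorem, no random walks, and no description of the characters of nilpotent groups. As in the original proof, the operator algebraic theory of higher rank semisimple lattices is taken as known.
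\end{abstract}

\section{Introduction}

A countable group $\Lambda$ acts by conjugation on the compact convex set $\PD_1(\Lambda)$ of positive-definite functions that take the value $1$ at the identity. The fixed points are the \emph{traces}, and the extreme traces are the \emph{characters}. We write $\Tr(\Lambda)$ and $\Ch(\Lambda)$ for these two sets, and $\Rad(\Lambda)$ for the largest amenable normal subgroup. A trace is \emph{von Neumann amenable} if its GNS representation generates an amenable (that is, injective) von Neumann algebra.

\begin{defn}[\cite{BBHP22}]
The group $\Lambda$ is \emph{charmenable} when the following hold.
\begin{enumerate}
\item Each non-empty invariant compact convex subset of $\PD_1(\Lambda)$ meets $\Tr(\Lambda)$.
\item Each character that does not vanish off $\Rad(\Lambda)$ is von Neumann amenable.
\end{enumerate}
\end{defn}

An \emph{arithmetic subgroup} of a $\Q$-algebraic group $\bG\leq\GL_n$ is a subgroup of $\bG(\Q)$ commensurable with $\bG(\Q)\cap\GL_n(\Z)$. Our purpose is to give a short proof of the main theorem of Bader and Vigdorovich \cite{BV26}.

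\begin{Thm}\label{thm:A}
Let $\Lambda$ be an arithmetic subgroup of a connected $\Q$-algebraic group $\bG$ with solvable radical $\bR$. Then $\Lambda$ is charmenable if and only if $\bG/\bR$ has real rank different from $1$ and has at most one $\R$-isotropic $\Q$-simple factor. In particular, the answer depends only on $\bG$.
\end{Thm}

The semisimple case comes from \cite{BH21,BBHP22}, and the criterion used there reduces the general case to a statement about the radical. Let $B$ be the manifold of minimal $\R$-parabolic subgroups of $\bG$, with its Lebesgue measure class. By a \emph{$\Lambda$-map} we mean a measurable map that is $\Lambda$-equivariant almost everywhere.

\begin{Thm}\label{thm:B}
For every arithmetic subgroup $\Lambda$ of a connected $\Q$-algebraic group, every $\Lambda$-map $B\to\PD_1(\Rad(\Lambda))$ is essentially constant.
\end{Thm}

This is the boundary form of the stiffness theorem of \cite{BV26}: for a random walk on $\Lambda$ with Poisson boundary $B$, it says that stationary probability measures on $\Ch(\Rad(\Lambda))$ are invariant. It is here that the difficulty of Theorem~\ref{thm:A} lies, and here that our proof is different.

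We climb a solvable series. Suppose that the map is already constant on a subgroup $N_1\lhd N$ with $A=N/N_1$ abelian. Then the measures on $\Ch(N)$ attached to two points of $B$ at distance $r$ differ by a small random translation by the dual group $\hat A$. Follow the two points along a unipotent flow for time $r^{-1/2}$. If the translation grows to a definite size, we gain invariance under a line of translations, and the Fourier coefficient in question vanishes. If it does not, it is still small after the diagonal flow has expanded $r$ to $1$, and we gain invariance under the opposite unipotent group. The two alternatives together show that the map is constant on $N$.

\subsection{Related works}

Stiffness was introduced by Furstenberg \cite{Fur98}, who proved it for $\SL_n(\Z)$ acting on the torus. This gave the charmenability of $\SL_n(\Z)\ltimes\Z^n$, $n\geq3$, in \cite{BBHP22}. The only earlier proof of Theorem~\ref{thm:A} known to us is that of \cite{BV26}; our comparison is with its arXiv version. It first realizes $B$ as a Poisson boundary of $\Lambda$, and then treats four kinds of layers by four arguments. Abelian layers are handled by a theorem of Mozes \cite{Moz95}, which rests on Ratner's measure classification. Nilpotent groups require Howe's theorem on their characters \cite{How77}. The toral part of $\bR$ requires Zimmer's minimal cocycles, and finite extensions require an analysis of the fibers of restriction maps. Proposition~\ref{prop:shear} and one induction replace all of this, and we use none of the results proved in \cite{BV26}.

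Several ideas below are borrowed. Shearing two nearby generic points is Ratner's method \cite{Rat82,Rat83}, explained in \cite{Ein06}; the passage to the opposite horocycle already occurs in \cite{Rat82}. Encoding a boundary map by a measure on an induced space goes back to \cite{Fur98} and is also done in \cite{BV26}. The action of $\hat A$ on $\Ch(N)$ was studied by Carey and Moran \cite{CM84}, and is used in \cite{BV26} for the toral part. The orthogonality argument in Lemma~\ref{lem:index} is Bekka's \cite{Bek07}. The reduction of Theorem~\ref{thm:A} to Theorem~\ref{thm:B}, and the obstruction by normal subgroups, follow the plan of \cite{BV26}. What we add is a form of the shearing argument that needs no homogeneous space, and so can be run directly on the space of characters of a solvable group.

\subsection{The structure of this paper}

The shearing argument is in \S\ref{sec:dynamics}, and two lemmas on characters are in \S\ref{sec:characters}. Theorem~\ref{thm:B} is proved in \S\ref{sec:stiffness}. In \S\ref{sec:charm} we state the semisimple results that we quote and deduce Theorem~\ref{thm:A}.

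\section{Unipotent dynamics}\label{sec:dynamics}

\subsection{Preliminaries}

In $\SL_2(\R)$ put
\[
u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
\bar u_r=\begin{pmatrix}1&0\\r&1\end{pmatrix},\qquad
a_T=\begin{pmatrix}T^{-1}&0\\0&T\end{pmatrix}\quad(T>0).
\]
Then
\begin{equation}\label{eq:conj}
u_t\bar u_ru_{-t}=\begin{pmatrix}1+tr&-t^2r\\ r&1-tr\end{pmatrix},
\qquad a_T\bar u_r=\bar u_{T^2r}\,a_T .
\end{equation}
Let $V$ be a finite-dimensional real representation of $\SL_2(\R)$, possibly zero, with a norm. There is a constant $C$ such that
\begin{equation}\label{eq:norm}
\|a_Tv\|\leq C\max_{0\leq t\leq T}\|u_tv\|\qquad(v\in V,\ T\geq1).
\end{equation}
It suffices to check this when $V$ is irreducible. Then $V$ has a basis $e_0,\dots,e_k$ with $a_Te_j=T^{2j-k}e_j$, in which the $e_0$-coordinate of $u_{sT}\sum_j v_je_j$ is $\sum_jv_jT^js^j/j!$. The maximum modulus of this polynomial on $0\leq s\leq1$ is comparable to $\max_j|v_j|T^j$, and $T^j\geq T^{2j-k}$.

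Let $\SL_2(\R)\ltimes V$ act continuously on a Polish space $Z$. Let $\sigma\in\Prob(Z)$ be invariant under all $u_t$ and all $a_T$. By Birkhoff's theorem, for $\sigma$-a.e.\ $z$ the averages $\frac1T\int_0^T\delta_{u_tz}\dd t$ converge weakly to a $u_t$-invariant probability measure $\sigma_z$, the ergodic component of $z$. Denote by $\lambda_{z,T}$ the law of $(s,u_{sT}z)$ for $s$ uniform in $[0,1]$. Taking differences of Birkhoff averages gives
\begin{equation}\label{eq:birkhoff}
\lambda_{z,T}\longrightarrow \mathrm{d}s\otimes\sigma_z\qquad(T\to\infty).
\end{equation}
Define
\[
Z_1=\{z:\ \sigma_z\text{ exists and is not invariant under any line in }V\},\qquad \sigma_1=\sigma|_{Z_1}.
\]
The measures invariant under some line form a closed subset of $\Prob(Z)$, so $Z_1$ is Borel. Since $\sigma_{u_tz}=\sigma_z$ and $\sigma_{a_Tz}=a_T\sigma_z$, both $Z_1$ and $\sigma_1$ are invariant under all $u_t$ and $a_T$.

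\subsection{Shearing}

\begin{prop}\label{prop:shear}
In the above setting, suppose that for each $r>0$ there is a pair $z_r,z_r'$ of random points of $Z$, each with law $\sigma$, such that for every $\delta>0$
\begin{equation}\label{eq:coupling}
\mathbb{P}\big(z_r'=v\bar u_rz_r\text{ for some }v\in V,\ \|v\|\leq\delta\big)\longrightarrow1\qquad(r\to0).
\end{equation}
Then $\sigma_1$ is $\SL_2(\R)$-invariant.
\end{prop}

\begin{proof}
Fix $\eps>0$. The theorems of Egorov and Lusin give a compact set $K$ with $\sigma(K)>1-\eps$ on which the convergence \eqref{eq:birkhoff} is uniform, and on which $z\mapsto\sigma_z$ and $1_{Z_1}$ are continuous.

\smallskip
\emph{Claim.} There is $\delta\in(0,1)$ with the following property. Suppose that $z$ and $z'=v\bar u_rz$ lie in $K$, where $\|v\|\leq\delta$ and $0<r\leq\delta$. Then either neither point lies in $Z_1$, or both do and $\|u_tv\|\leq\eps$ for $0\leq t\leq r^{-1/2}$.

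\smallskip
Suppose not, and take counterexamples $z_n$ and $z_n'=v_n\bar u_{r_n}z_n$ with $v_n\to0$ and $r_n\to0$. We may assume that $z_n$ and $z_n'$ converge to the same point $y\in K$. By continuity of $1_{Z_1}$ on $K$, the point $y$ lies in $Z_1$, and so do $z_n$ and $z_n'$ for large $n$. It is therefore the bound on $\|u_tv_n\|$ that fails. Let $T_n\leq r_n^{-1/2}$ be the first positive time at which this norm equals $\eps$. As $v_n\to0$, we have $T_n\to\infty$.

The polynomials $s\mapsto u_{sT_n}v_n$ have bounded degree and have maximum norm $\eps$ on $[0,1]$. Along a subsequence they converge uniformly to a polynomial $q\colon[0,1]\to V$, which is non-constant and has $q(0)=0$. We may also assume that $T_n^2r_n\to\kappa\in[0,1]$. Now
\[
u_{sT_n}z_n'=h_n(s)\,u_{sT_n}z_n,\qquad\text{where}\quad
h_n(s)=(u_{sT_n}v_n)\cdot u_{sT_n}\bar u_{r_n}u_{-sT_n}\in V\rtimes\SL_2(\R).
\]
Since $T_nr_n\to0$, \eqref{eq:conj} shows that $h_n(s)\to q(s)\,u_{-\kappa s^2}$ uniformly in $s$.

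The map $(s,z)\mapsto(s,h_n(s)z)$ carries $\lambda_{z_n,T_n}$ to $\lambda_{z_n',T_n}$. By the choice of $K$, both of these measures converge to $\mathrm{d}s\otimes\sigma_y$. Hence the limit map $(s,z)\mapsto(s,q(s)u_{-\kappa s^2}z)$ preserves $\mathrm{d}s\otimes\sigma_y$. As $\sigma_y$ is $u_t$-invariant, this means that $q(s)\sigma_y=\sigma_y$ for almost every $s$, and so for every $s$. The stabilizer of $\sigma_y$ in $V$ is thus a closed subgroup containing a non-constant path. It therefore contains a line, contrary to $y\in Z_1$. The claim is proved.

\smallskip
Take $r\leq\delta$ so small that, with probability at least $1-3\eps$, the pair $z_r,z_r'$ satisfies the hypothesis of the claim. Put $a=a_{r^{-1/2}}$. On this event, either neither point is in $Z_1$, or both are and, by \eqref{eq:conj} and \eqref{eq:norm},
\[
az_r'=w\,\bar u_1az_r\qquad\text{with }\|w\|=\|av\|\leq C\eps .
\]
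Let $f\colon Z\to[-1,1]$ be continuous. Using the $a$-invariance of $\sigma_1$ and of $\sigma$, we get
\begin{align*}
\Big|\int f\dd(\bar u_1\sigma_1)-\int f\dd\sigma_1\Big|
&=\Big|\mathbb{E}\big[1_{Z_1}(z_r)f(\bar u_1az_r)-1_{Z_1}(z_r')f(az_r')\big]\Big|\\
&\leq6\eps+\int\sup_{\|w\|\leq C\eps}|f(wz)-f(z)|\dd\sigma(z).
\end{align*}
The last line tends to $0$ with $\eps$, by dominated convergence. So $\sigma_1$ is invariant under $\bar u_1$, which together with the $u_t$ and $a_T$ generates $\SL_2(\R)$.
\end{proof}

\section{Characters}\label{sec:characters}

\subsection{Abelian quotients}

Let $N$ be a countable group. Thoma's theorem \cite{Tho64} says that every $\varphi\in\Tr(N)$ is the barycenter of a unique probability measure $\nu_\varphi$ on the Polish space $\Ch(N)$. The map $\varphi\mapsto\nu_\varphi$ is Borel, being the inverse of a continuous bijection of Polish spaces. If $A$ is an abelian quotient of $N$, its compact dual group $\hat A$ acts continuously on $\Tr(N)$ and on $\Ch(N)$ by pointwise multiplication.

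\begin{lem}\label{lem:param}
Let $A=N/N_1$ be abelian. Let $y\mapsto\varphi_y\in\Tr(N)$ be a Borel map on a standard $\sigma$-finite measure space $Y$, such that $\varphi_y|_{N_1}$ is essentially constant. Then there are a standard probability space $\Omega$ and Borel maps $\chi\colon\Omega\to\Ch(N)$ and $\theta\colon Y\times\Omega\to\hat A$ such that, for a.e.\ $y$, the random character $\theta(y,\omega)\chi(\omega)$ has law $\nu_{\varphi_y}$.
\end{lem}

\begin{proof}
The $\hat A$-average of $\nu_\varphi$ has barycenter $\varphi\cdot1_{N_1}$. By uniqueness in Thoma's theorem, the $\hat A$-average of $\nu_{\varphi_y}$ is the same for a.e.\ $y$. Hence so is the image $\eta$ of $\nu_{\varphi_y}$ in the orbit space $O=\Ch(N)/\hat A$.

Since $\hat A$ is compact, $O$ is Polish and there are Borel maps $s\colon O\to\Ch(N)$ and $c\colon\Ch(N)\to\hat A$ with $\xi=c(\xi)\,s(\hat A\xi)$ for all $\xi\in\Ch(N)$. For $\xi$ with law $\nu_{\varphi_y}$, consider the conditional law of $c(\xi)$ given $\hat A\xi=o$. By disintegration it may be chosen Borel in $(y,o)$. Like any Borel kernel on a standard space, it is then the law of $\theta(y,o,\zeta)$ for some Borel map $\theta$ and a uniform $\zeta\in[0,1]$ \cite[Lemma~3.22]{Kal02}. Take $\Omega=(O,\eta)\times[0,1]$ and $\chi(o,\zeta)=s(o)$.
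\end{proof}

\subsection{Subgroups of finite index}

The next lemma is needed only because the real points of a connected algebraic group can be disconnected, whereas Theorem~\ref{thm:dichotomy} is quoted for connected Lie groups.

\begin{lem}\label{lem:index}
A countable group $\Lambda$ that has a charmenable normal subgroup $\Lambda_0$ of finite index is charmenable.
\end{lem}

\begin{proof}
Let $D\subseteq\PD_1(\Lambda)$ be non-empty, compact, convex and invariant. Its restriction to $\Lambda_0$ contains a trace $\tau$. Put $D_\tau=\{\varphi\in D:\varphi|_{\Lambda_0}=\tau\}$. Split $a\in\C[\Lambda]$ as $\sum_ca_c$ along the cosets $c$ of $\Lambda_0$, and set $\|a\|^2=\sum_c\tau(a_c^*a_c)$. This Hilbert seminorm is invariant under conjugation by $\Lambda_0$. By Cauchy--Schwarz, $|\varphi(a)|\leq[\Lambda:\Lambda_0]^{1/2}\|a\|$ for $\varphi\in D_\tau$. So $D_\tau$ is a closed convex $\Lambda_0$-invariant subset of the dual Hilbert space, and its point of least norm is $\Lambda_0$-fixed. The average of this point over $\Lambda/\Lambda_0$ is a trace in $D$.

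Next let $\chi\in\Ch(\Lambda)$ have GNS representation $\pi$ and cyclic vector $\xi$. Put $M=\pi(\Lambda)''$ and $M_0=\pi(\Lambda_0)''$. As $M$ is a factor, the finite group $\Lambda/\Lambda_0$ fixes only the scalars in the center of $M_0$. Thus $M_0$ is a finite sum of factors, permuted transitively, and $\chi|_{\Lambda_0}$ is the average of the corresponding $\Lambda$-conjugate characters of $\Lambda_0$. If these are von Neumann amenable, then $M_0$ and $M_0'$ are injective. Hence so are $M'=(M_0')^{\Lambda/\Lambda_0}$ and $M$.

Otherwise $\chi$ vanishes on $\Lambda_0\setminus\Rad(\Lambda_0)$, and $\Rad(\Lambda_0)\subseteq\Rad(\Lambda)$. Let $g\notin\Rad(\Lambda)$. The elements of $\Lambda/\Rad(\Lambda)$ with finite conjugacy class form an amenable normal subgroup, which must be trivial. So $g$ has $\Lambda_0$-conjugates $g_1,g_2,\dots$ that are distinct modulo $\Rad(\Lambda)$. For $i\neq j$ we have $g_i^{-1}g_j\in\Lambda_0\setminus\Rad(\Lambda)$, so the vectors $\pi(g_i)\xi$ are orthonormal. Each has inner product $\chi(g)$ with $\xi$, and Bessel's inequality gives $\chi(g)=0$.
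\end{proof}

\section{Stiffness of arithmetic groups}\label{sec:stiffness}

We use the following classical facts; see \cite[Chapter~4]{PR94} and \cite[Chapters~I--II]{Mar91}. Arithmetic subgroups have arithmetic images under surjective $\Q$-morphisms. Let $\bS$ be a connected, almost $\Q$-simple, $\R$-isotropic $\Q$-group, let $G=\bS(\R)^\circ$, and let $\Gamma<G$ be an arithmetic subgroup of $\bS$. Then $\Gamma$ is a lattice in $G$ and is Zariski dense in $\bS$. It is irreducible: $G'\Gamma$ is dense in $G$ for each non-compact simple factor $G'$. By Moore's theorem \cite{Moo66}, every non-trivial unipotent one-parameter subgroup of $G$ therefore acts ergodically on $G/\Gamma$.

\begin{thm}\label{thm:stiff}
Let $\bS$, $G$ and $\Gamma$ be as above, and let $P<G$ be a minimal parabolic subgroup. Let $\Gamma$ act by automorphisms on a group $N$ with a series of $\Gamma$-invariant subgroups
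\[
N=N_0\rhd N_1\rhd\dots\rhd N_k=\{e\}.
\]
Suppose that each $N_j/N_{j+1}$ is finitely generated and abelian, and that the action of $\Gamma$ on $(N_j/N_{j+1})\otimes\R$ extends to a real algebraic representation of $\bS$. Then every $\Gamma$-map $\varphi\colon G/P\to\Tr(N)$ is essentially constant.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:stiff}}

We induct on $k$, the case $k=0$ being trivial. After a change on a null set, $\varphi$ is Borel and everywhere equivariant. Write $\varphi_g=\varphi(g^{-1}P)$ for $g\in G$, and fix $x\in N$. We must show that the function $g\mapsto\varphi_g(x)$ is essentially constant.

Any $\Gamma$-invariant subgroup of $N$ inherits the hypotheses, with the same $k$. Indeed, one intersects it with the series and notes that $\Gamma$-invariant subspaces are $\bS$-invariant, by Zariski density. So we may assume that $N$ is generated by the orbit $\Gamma x$. Put $A=N/N_1$, and let $\bar x$ be the image of $x$ in $A\otimes\R$. Then
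\begin{equation}\label{eq:span}
\Gamma\bar x\ \text{ spans }\ A\otimes\R .
\end{equation}
By induction, $\varphi_g|_{N_1}$ is essentially constant.

\paragraph*{Step 1: the induced space.}
Let $V=\Hom(A,\R)$, with the dual representation of $G$. The homomorphism $\exp\colon V\to\hat A$, $v\mapsto e^{2\pi iv}$, is $\Gamma$-equivariant and is a local homeomorphism. Let $Z$ be the quotient of $G\times\Ch(N)$ by the action $\gamma(g,\xi)=(g\gamma^{-1},\gamma\xi)$. This is a Polish space, fibered over $G/\Gamma$. The formulas
\[
h[g,\xi]=[hg,\xi],\qquad v[g,\xi]=[g,\exp(g^{-1}v)\xi]\qquad(h\in G,\ v\in V)
\]
define a continuous action of $G\ltimes V$ on $Z$.

Normalize the Haar measure $\mathrm{d}g$ so that a Borel fundamental domain $F$ for $G/\Gamma$ has measure $1$. We have $\varphi_{g\gamma^{-1}}=\gamma\varphi_g$ for $\gamma\in\Gamma$, and $\varphi_{hg}=\varphi_g$ for $h\in P$. So the measure $\int_G\delta_g\otimes\nu_{\varphi_g}\dd g$ is $\Gamma$-invariant and descends to a $P$-invariant probability measure $\sigma$ on $Z$.

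Let $\alpha$ be a positive restricted root and let $0\neq X\in\mathfrak g_{-\alpha}$. There is a homomorphism $\SL_2(\R)\to G$ that takes $\bar u_r$ to $e^{rX}$ and takes all $u_t$ and $a_T$ into $P$ \cite[Proposition~6.52]{Kna02}. Through it, $Z$ and $\sigma$ are as in \S\ref{sec:dynamics}.

\paragraph*{Step 2: the coupling.}
Apply Lemma~\ref{lem:param} with $Y=G$. Choose $g$ uniformly in $F$ and, independently, $\omega\in\Omega$. Set
\[
z_r=[g,\ \theta(g,\omega)\chi(\omega)],\qquad
z_r'=[\bar u_rg,\ \theta(\bar u_rg,\omega)\chi(\omega)].
\]
Both points have law $\sigma$, because $\bar u_rF$ is also a fundamental domain. Translation is continuous in measure, so $\theta(\bar u_rg,\omega)\theta(g,\omega)^{-1}$ tends to $1$ in probability as $r\to0$. With probability tending to $1$, it therefore equals $\exp(w_r)$, where $w_r\in V$ tends to $0$ in probability. On this event $z_r'=v_r\bar u_rz_r$ with $v_r=\bar u_rgw_r$, and $v_r\to0$ in probability. This is \eqref{eq:coupling}. By Proposition~\ref{prop:shear}, $\sigma_1$ is $\SL_2(\R)$-invariant.

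\paragraph*{Step 3: the Fourier coefficient at $x$.}
A finite measure $\lambda$ on $Z$ lifts to a $\Gamma$-invariant measure $\tilde\lambda$ on $G\times\Ch(N)$. Define a complex Radon measure $\lambda^x$ on $G$ by
\[
\int f\dd\lambda^x=\int f(g)\,\xi(x)\dd\tilde\lambda(g,\xi)\qquad(f\in C_c(G)).
\]
Then $\sigma^x=\varphi_g(x)\dd g$. For $h\in G$ and $w\in V$ we have
\[
(h\lambda)^x=h\lambda^x,\qquad \mathrm{d}(w\lambda)^x(g)=e^{2\pi i\,w(g\bar x)}\dd\lambda^x(g).
\]

Suppose that $\lambda$ projects to the Haar measure on $G/\Gamma$ and is invariant under a line $\R w$. The first property makes $\lambda^x$ absolutely continuous. The second forces it to be carried by $\{g:w(g\bar x)=0\}$. By \eqref{eq:span}, this is a proper analytic subset of the connected group $G$, so it is null. Hence $\lambda^x=0$.

Since $u_t$ is ergodic on $G/\Gamma$, almost every $\sigma_z$ projects to the Haar measure. Thus $(\sigma_z)^x=0$ for a.e.\ $z\notin Z_1$. As $Z_1$ is $u_t$-invariant, $\sigma-\sigma_1=\int_{Z\setminus Z_1}\sigma_z\dd\sigma(z)$. Therefore
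\[
\varphi_g(x)\dd g=\sigma^x=(\sigma_1)^x .
\]
By Step 2, this measure is invariant under left translation by $e^{rX}$. This holds for all $\alpha$ and $X$, and these elements together with $P$ generate $G$. So $\varphi_g(x)$ is essentially constant. \qed

\subsection{The amenable radical}

Let $\Lambda$, $\bG$ and $\bR$ be as in Theorem~\ref{thm:A}. Let $\bH$ be the product of the adjoint groups of the $\R$-isotropic $\Q$-simple factors of $\bG/\bR$, and let $p\colon\bG\to\bH$ be the quotient map. The following is standard.

\begin{lem}\label{lem:radical}
The group $p(\Lambda)$ has trivial amenable radical. Moreover $\Rad(\Lambda)=\Lambda\cap\ker p$, and this group contains $\Lambda\cap\bR$ with finite index.
\end{lem}

\begin{proof}
By the Tits alternative, an amenable normal subgroup of $p(\Lambda)$ is virtually solvable. Its Zariski closure is normal in $\bH$, because $p(\Lambda)$ is Zariski dense. As $\bH$ is connected, semisimple and adjoint, this closure is trivial. Hence $\Rad(\Lambda)\subseteq\ker p$. On the other hand, the image of $\Lambda$ in $(\bG/\bR)(\R)$ is discrete, and the kernel of $(\bG/\bR)(\R)\to\bH(\R)$ is compact. So the solvable group $\Lambda\cap\bR$ has finite index in $\Lambda\cap\ker p$, which is therefore amenable.
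\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

By Lemma~\ref{lem:radical}, $\Rad(\Lambda)$ acts trivially on $B$. So a $\Lambda$-map $\varphi\colon B\to\PD_1(\Rad(\Lambda))$ takes almost all its values in $\Tr(\Rad(\Lambda))$. Fix $x\in\Rad(\Lambda)$, and let $N$ be the group generated by $x$ and $\Lambda\cap\bR$.

Choose a semisimple Levi $\Q$-subgroup of $\bG$, and let $\bS_1,\dots,\bS_m$ be its $\R$-isotropic almost $\Q$-simple factors. Put $G_i=\bS_i(\R)^\circ$. Then $B=\prod_iG_i/P_i$ with $P_i$ minimal parabolic, and $G_i$ moves only the $i$-th coordinate. Let $\Gamma_i$ be the subgroup of $\Lambda\cap G_i$ that acts trivially on the finite group $\Rad(\Lambda)/(\Lambda\cap\bR)$. It is an arithmetic subgroup of $\bS_i$, and it normalizes $N$.

Let $\bU=\bU_0\rhd\bU_1\rhd\cdots$ be the derived series of the unipotent radical of $\bG$. Consider the $\Gamma_i$-invariant series
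\[
N\ \rhd\ \Lambda\cap\bR\ \rhd\ \Lambda\cap\bU_0\ \rhd\ \Lambda\cap\bU_1\ \rhd\ \cdots\ \rhd\ \{e\}.
\]
The first quotient is finite cyclic. The second is an arithmetic subgroup of the torus $\bR/\bU$, so it is finitely generated and abelian; the connected group $\bG$ acts trivially on this torus. Each later quotient is a lattice in a vector group $(\bU_j/\bU_{j+1})(\R)$, on which $\bS_i$ acts algebraically and linearly. So Theorem~\ref{thm:stiff} applies to $\Gamma_i$ and $N$.

It follows that, for almost every value of the other coordinates, $\varphi(b)(x)$ is essentially independent of the $i$-th coordinate of $b$. As $i$ is arbitrary, $\varphi(b)(x)$ is essentially constant. There are only countably many $x$, so the theorem follows. \qed

\section{Charmenability of arithmetic groups}\label{sec:charm}

\subsection{The semisimple input}

Let a countable group $\Gamma$ act non-singularly on a standard probability space $B$. The action is \emph{metrically ergodic} if every $\Gamma$-map from $B$ to a separable metric space with an isometric $\Gamma$-action is essentially constant.

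Consider a von Neumann algebra $M$ with separable predual, a $\Gamma$-action on $M$ with $M^\Gamma=\C$, and a faithful normal unital completely positive $\Gamma$-equivariant map $E\colon M\to L^\infty(B)$. Call $E$ \emph{invariant} if $E(M)=\C$. Call it \emph{singular} if, on some separable unital $\Gamma$-invariant $C^*$-subalgebra of $M$, the states $\beta_b=E(\,\cdot\,)(b)$ satisfy $\|\beta_{\gamma b}-\beta_b\|=2$ for all $\gamma\neq e$ and a.e.\ $b$. We say that $(\Gamma,B)$ \emph{satisfies the dichotomy} if every such $E$ is invariant or singular.

The next two results predate \cite{BV26}, whose proof also relies on them.

\begin{criterion}[{\cite[Proposition~4.20]{BBHP22}}]\label{crit}
Let $\Lambda$ be a countable group and put $\Gamma=\Lambda/\Rad(\Lambda)$. Let $B$ be a Zimmer amenable, metrically ergodic $\Gamma$-space such that $(\Gamma,B)$ satisfies the dichotomy. If all $\Lambda$-maps $B\to\PD_1(\Rad(\Lambda))$ are essentially constant, then $\Lambda$ is charmenable.
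\end{criterion}

\begin{thm}[{\cite{BH21,BBHP22}; stated in this form in \cite[\S3]{Hou22}}]\label{thm:dichotomy}
Let $H$ be a connected semisimple Lie group with trivial center, no compact factors and real rank at least $2$. Let $P<H$ be a minimal parabolic subgroup and let $\Gamma<H$ be an irreducible lattice. Then $(\Gamma,H/P)$ satisfies the dichotomy.
\end{thm}

The $\Gamma$-space $H/P$ is also amenable and metrically ergodic \cite[Theorem~2.3 and Remark~2.2(1)]{BF14}.

\subsection{Proof of Theorem~\ref{thm:A}}

The group $\bH$ has the same real rank as $\bG/\bR$, and its $\Q$-simple factors correspond to the $\R$-isotropic ones of $\bG/\bR$.

\paragraph*{Sufficiency.}
If $\bH$ is trivial, then $\Lambda$ is amenable by Lemma~\ref{lem:radical}, and hence charmenable. Otherwise $\bH$ is $\Q$-simple of real rank at least $2$. Put
\[
\Lambda_0=\Lambda\cap p^{-1}(\bH(\R)^\circ),\qquad \Gamma=p(\Lambda_0).
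\]
Then $\Lambda_0$ is an arithmetic normal subgroup of finite index in $\Lambda$, and $\Gamma=\Lambda_0/\Rad(\Lambda_0)$ by Lemma~\ref{lem:radical}. Write $\bH(\R)^\circ=H\times H_c$, where $H_c$ is the product of the compact simple factors. The normal subgroup $\Gamma\cap H_c$ of $\Gamma$ is finite, so it is trivial by the same lemma. Thus $\Gamma$ projects isomorphically onto an irreducible lattice in $H$, and $B=H/P$. Theorem~\ref{thm:dichotomy} and Theorem~\ref{thm:B} supply the hypotheses of Criterion~\ref{crit} for $\Lambda_0$. So $\Lambda_0$ is charmenable, and by Lemma~\ref{lem:index} so is $\Lambda$.

\paragraph*{Necessity.}
If $L$ is a normal subgroup of a charmenable group, then $L$ or the quotient by $L$ is amenable \cite[Proposition~3.3]{BBHP22}. It suffices to find a normal subgroup of $p(\Lambda)$ for which this fails, and take its preimage in $\Lambda$.

Suppose that $\bH=\bH_1\times\bH_2$ with both $\Q$-groups non-trivial. Then $p(\Lambda)$ is commensurable with a product of arithmetic subgroups of $\bH_1$ and $\bH_2$, both of which are non-amenable. Take the kernel of the projection of $p(\Lambda)$ to $\bH_1$.

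Suppose that $\bH$ has real rank $1$. Then $p(\Lambda)$ is isomorphic to a lattice in a rank one simple Lie group. So it is non-elementary and hyperbolic relative to a family of proper subgroups. By \cite{AMO07}, every countable group embeds in a quotient of such a group. Choose $L\lhd p(\Lambda)$ such that $p(\Lambda)/L$ contains $F_2\times\Q$, where $F_2$ is free of rank two. This quotient is non-amenable. The residually finite group $p(\Lambda)$ does not contain $\Q$, so $L$ is non-trivial. By Lemma~\ref{lem:radical}, $L$ is non-amenable too. \qed

\end{document}
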